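\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}

\title{Geometric extremal graphical models in high dimensions:\\
optimal learning and extrapolation on arbitrary graphs}
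\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that geometric extremal graphical models can be learned when the dimension $d$ is almost exponential in the sample size $n$. The graph is unknown and need not be decomposable, the gauge function is nonparametric, the margins are unknown, and asymptotic dependence and independence may both be present. For graphs of bounded degree, a rank-based estimator computable in polynomial time recovers the graph and the gauge at the rate $\eps=\omega(L)/L$, where $L=\log(n/\log d)$ and $\omega$ measures the error of the geometric approximation. This rate is minimax optimal. The minimax relative error for the gauge is of order $\min(1,K\eps)$, where $K$ is the $\ell_1$-radius of the limit set. For bounded $K$, we also give a necessary and sufficient condition for the gauge to govern the probabilities of all extreme sets with constants free of $d$. Under this condition, all $2^d-1$ joint exceedance probabilities can be extrapolated consistently on the logarithmic scale as soon as $\log d=o(n)$, although the sample cloud itself converges onto the limit set if and only if $\log d=o(\log n)$.
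\end{abstract}

\section{Introduction}

\subsection{Setting}
A flood model for a national river network, or a stress test for a large portfolio, calls for the probability of an event that involves many variables and has never been observed. Some groups of these variables take their largest values together, and are called asymptotically dependent. Others are dependent but asymptotically independent, meaning that their extremes occur at separate times. The geometric approach describes both kinds of behaviour through one homogeneous function, the gauge.

To bring this approach to high dimensions, \citet{PW26} proposed that the gauge should decompose over a graph. They worked out how dependence coefficients propagate along block graphs, and pointed to structure learning and to more general graphs as next steps. The success of their programme depends on three questions. Can the graph be found from data? How accurately can the gauge be estimated when $d$ is large? And does the gauge, which is defined by a limit in fixed dimension, still describe the tail when $d$ is large? We answer these questions for arbitrary graphs of bounded degree.

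\subsection{Background on graphical models}
A positive density is Markov relative to an undirected graph precisely when its logarithm is a sum of potentials attached to complete subsets of vertices. Canonical potentials are obtained by M\"obius inversion, after fixing variables at a reference value \citep{Grimmett73,Besag74}. \citet{Abbeel06} turned this formula into a learning method for discrete variables. They condition on the neighbours of a set being at the reference value, and find those neighbours by exhaustive search. Later algorithms avoid the search \citep{Bresler15,Vuffray16,KlivansMeka17,Hamilton17}, and some handle continuous variables \citep{Shah21}. These guarantees concern distributions that factorize exactly. In extreme value analysis the graph is a feature of the tail only, and the distribution itself may satisfy no conditional independence at all.

\subsection{Graphical models for extremes}
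\citet{EH20} defined graphical models for multivariate Pareto distributions, and \citet{EIS25} extended the definition to general exponent measures. In that framework, \citet{EV22} recover trees nonparametrically, and \citet{ELV21} recover arbitrary connected graphs in the H\"usler--Reiss family, in exponentially growing dimension. Both results require asymptotic dependence. They concern a different notion of graph from ours, and are not special cases of what follows. For asymptotically independent variables, \citet{CP23} obtain conditional limit laws on decomposable graphs, and \citet{Farrell24} place a graph on the residuals of the conditional extremes model. We know of no earlier guarantee of graph recovery that covers both dependence classes.

\subsection{Geometric extremes}
Limit sets of sample clouds were studied by \citet{Davis88} and \citet{BN10}. \citet{NW22} related them to coefficients of extremal dependence, and \citet{WC24} made them the basis of a statistical model. In fixed dimension, \citet{deValk16} used the associated large deviation principle to estimate very small probabilities consistently on the logarithmic scale. Recent applications reach dimension ten, either with normalizing flows \citep{DeMonte25} or with a parametric gauge on a block graph chosen from the layout of a river network \citep{GWT26}.

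Our main results, Theorems~\ref{thm:upper} and~\ref{thm:lower}, determine the minimax rates for learning the graph and the gauge when both are unknown and $d$ is arbitrary. Once the degree and the regularity of the model are fixed, the dimension enters in only two ways. The first is through the ratio $n/\log d$. The second is through the $\ell_1$-radius $K$ of the limit set, which measures how many variables can be large at once. The estimator rests on a feature of extremes: the natural reference value, ``not extreme'', is also the typical value. We can therefore hold \emph{all} other variables near it, by reweighting the sample, without knowing which of them are neighbours. Theorems~\ref{thm:ldp} and~\ref{thm:cloud} then show when the gauge describes tail probabilities and sample clouds in growing dimension.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:learning} constructs the estimator and establishes its optimality. Section~\ref{sec:extrap} deals with extrapolation, and Section~\ref{sec:discussion} discusses limitations. The longer proofs are in the appendices.

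\section{Geometric representation in high dimensions}
\label{sec:model}

\subsection{Limit sets}
Let $V=\{1,\ldots,d\}$ with $d\ge2$. We write $\|\cdot\|$ for the maximum norm. For $S\subseteq V$, the subvector of $x$ indexed by $S$ is $x_S$, and $x_{-S}=x_{V\sm S}$. The vector $x^S\in\RR^d$ agrees with $x$ on $S$ and is zero elsewhere.

Throughout, $X$ has standard Laplace margins and a positive density $f=e^{-H}$ on $\RR^d$. It has \emph{gauge function} $g$ if $g$ is continuous and
\begin{equation}\label{eq:conv}
H(tx_t)/t\to g(x)\qquad\text{whenever } t\to\infty,\ x_t\to x .
\end{equation}
Then $g$ is 1-homogeneous, and the margins force $g(x)\ge\|x\|$. The \emph{limit set} is $G=\{x:g(x)\le1\}$. The gauge of $X_J$ is $g_J(x_J)=\min_{x_{-J}}g(x)$, and the coefficient of tail dependence \citep{LT96} of the group $J$ is given by $1/\eta_J=\min\{g_J(x):\min_{i\in J}x_i\ge1\}$; see \citet{NW22}. We define
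\[
K(g)=\max_{x\in G}\|x\|_1\in[1,d],\qquad\text{so that}\qquad g(x)\ge\|x\|_1/K(g).
\]
Independence gives $K(g)=1$. If the variables in $J$ are jointly extreme, in the sense that $g_J(1,\ldots,1)=1$, then $K(g)\ge|J|$. In particular, full asymptotic dependence gives $K(g)=d$.

\subsection{Geometric extremal graphical models on arbitrary graphs}
For a decomposable graph with cliques $\mathcal C$ and separators $\mathcal D$, \citet{PW26} define their models by \eqref{eq:conv} together with
\begin{equation}\label{eq:dec}
g(x)=\sum_{C\in\mathcal C}g_C(x_C)-\sum_{D\in\mathcal D}g_D(x_D).
\end{equation}
To treat all graphs at once we use the canonical potentials
\[
\psi_C(x_C)=\sum_{A\subseteq C}(-1)^{|C\sm A|}g(x^A),\qquad \emptyset\ne C\subseteq V .
\]
Each $\psi_C$ is 1-homogeneous and vanishes when one of its arguments is zero. By M\"obius inversion, $g(x^S)=\sum_{C\subseteq S}\psi_C(x_C)$ for every $S$. Put $\|\psi\|_*=\max_{\|x\|=1}|\psi(x)|$.

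\begin{definition}
The \emph{strength} of a pair $i\neq k$ is $\kappa_{ik}=\max_{C\ni i,k}\|\psi_C\|_*$. The \emph{geometric graph} $\GG(g)$ has an edge between $i$ and $k$, written $i\sim k$, when $\kappa_{ik}>0$.
\end{definition}

The classical Hammersley--Clifford argument shows that this agrees with \eqref{eq:dec}.

\begin{proposition}\label{prop:hc}
A graph $\GG$ on $V$ contains $\GG(g)$ if and only if $g$ is a sum of functions indexed by the cliques of $\GG$, each depending only on the coordinates in its clique. For decomposable $\GG$, this holds if and only if \eqref{eq:dec} holds.
\end{proposition}

\begin{proof}
If $\GG\supseteq\GG(g)$, then $g=\sum_C\psi_C$ is such a sum. Conversely, the alternating sum defining $\psi_C$ annihilates any function that does not depend on some coordinate in $C$. So for a clique sum, $\psi_C\equiv0$ unless $C$ lies in a clique.

Equation \eqref{eq:dec} is a clique sum. For the converse, order the cliques by the running intersection property. Let $C$ be the last one, $U$ the union of the others and $D=C\cap U$, and write $g=u(x_U)+v(x_C)$. Minimizing gives $g=g_U+g_C-g_D$. Since $D$ lies in an earlier clique, $g_U$ is again a clique sum, and we conclude by induction.
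\end{proof}

\subsection{Assumptions and examples}
We need a form of \eqref{eq:conv} that is uniform in $d$. Fix a concave nondecreasing function $\omega$ on $[0,\infty)$ with $1\le\omega(t)\le1+t$ and $\omega(t)/t\to0$ as $t\to\infty$. Let $\Omega(s,t)=s\,\omega(t/s)$, with $\Omega(0,t)=0$. The main cases are $\omega(t)=1$, $\log(e+t)$ and $(1+t)^{1/2}$.

\begin{assumption}\label{ass:model}
There is a continuous 1-homogeneous function $g$ with the following properties.
\begin{itemize}
\item[(i)] $\GG(g)$ has maximum degree at most $\Delta$, and $\psi_C\equiv0$ for $|C|>r$.
\item[(ii)] $|\psi_C(x)-\psi_C(y)|\le B\,\Omega(\|x-y\|,\|x\|\vee\|y\|)$ for all $C$ and $x,y\in\RR^C$.
\item[(iii)] For some symmetric nonnegative matrix $(w_{ik})$ with row sums at most $B$, the remainder $R=H-g$ satisfies
\[
|R(x)-R(x^{V\sm\{i\}})|\le\sum_{k\in V}w_{ik}\,\omega(|x_k|),\qquad i\in V,\ x\in\RR^d .
\]
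\end{itemize}
We denote the set of these distributions by $\cP_d=\cP_d(\Delta,r,B,\omega)$.
\end{assumption}

One may always take $r=\Delta+1$. Condition (ii) is a Lipschitz condition when $\omega=1$, and a H\"older condition when $\omega$ is a power. Condition (iii) implies $R(x)=o(\|x\|)$, and hence \eqref{eq:conv}.

\begin{remark}
In fixed dimension, every distribution that satisfies \eqref{eq:conv} and has $H$ locally bounded belongs to some $\cP_d$. Indeed, $\sup_{\|x\|\le t}|R(x)|$ is $o(t)$, so it has a sublinear concave majorant $\omega_1$. If $\mu$ is a concave modulus of continuity for the potentials on the unit ball, then $\omega_2(t)=t\mu(1/t)$ is concave and sublinear. We can take $\omega=1+\min(t,\omega_1+\omega_2)$ and $B$ large. The real content of Assumption~\ref{ass:model} is that its parameters do not grow with $d$.
\end{remark}

\begin{example}[Block graphs]\label{ex:block}
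Fix a finite list of densities with Laplace margins, each satisfying \eqref{eq:conv} and having a locally bounded logarithm. Join members of the list into a Markov distribution on any block graph of degree at most $\Delta$. Up to a constant, $R$ is the sum of the clique remainders. Assumption~\ref{ass:model} therefore holds with parameters that depend only on the list and on $\Delta$. The cliques may have any type of extremal dependence.
\end{example}

\begin{example}[Gaussian copulas]\label{ex:gauss}
Let $X$ have a Gaussian copula with correlation matrix $\Sigma$. Suppose $Q=\Sigma^{-1}$ has bounded entries, and at most $\Delta$ nonzero off-diagonal entries in each row. Write $\sigma_i=\sgn(x_i)|x_i|^{1/2}$, and let $y_i$ be the normal score of $x_i$. Then $y_i-\sqrt2\sigma_i$ is bounded, and $H=\text{const}+\|x\|_1+y^\top(Q-I)y/2$. It follows that Assumption~\ref{ass:model} holds with $g=\sigma^\top Q\sigma$, $r=2$ and $\omega(t)=(1+t)^{1/2}$. The graph is that of $Q$, decomposable or not, and $K(g)$ is the largest eigenvalue of $\Sigma$.
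\end{example}

Members of $\cP_d$ need not be Markov relative to $\GG(g)$. For instance, mix two members that have the same $g$ and $(w_{ik})$. The ratio $f(x)/f(x^{V\sm\{i\}})$ for the mixture lies between the two original ratios, so the mixture belongs to $\cP_d$. Mixing does not, however, preserve conditional independence in general.

\section{Learning the graph and the gauge}
\label{sec:learning}

\subsection{Construction of the estimator}
Let $X_1,\ldots,X_n$ be independent copies of $X$, with coordinates $X_{ji}$. We observe them after an unknown strictly increasing transformation of each coordinate, so we use only the rank $\operatorname{rk}_{ji}$ of $X_{ji}$ among $X_{1i},\ldots,X_{ni}$. Put
\[
L=\max\{1,\log(n/\log d)\},\qquad \eps=\omega(L)/L,\qquad T=L/5,\qquad\rho=\log(4r).
\]
Note that $\eps\to0$ if and only if $n/\log d\to\infty$. With $F$ the Laplace distribution function, let $Z_{ji}$ be $F^{-1}\{\operatorname{rk}_{ji}/(n+1)\}$ clipped to $[-T,T]$. Let $\cZ_t$ be the set of nonzero $z\in\mathbb Z^d$ that have $\|z\|\le t$ and at most $r$ nonzero coordinates. For $z\in\cZ_{L/6}$ with support $S$, define
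\begin{equation}\label{eq:Ihat}
\widehat I(z)=\max_{\lambda\ge0,\ \|\lambda\|_1\le L}\ -\log\Bigg[\frac1n\sum_{j=1}^n\one\Big\{\max_{i\in S}|Z_{ji}-z_i|\le\rho+1\Big\}\exp\Big\{-\sum_{k\notin S}\lambda_k(|Z_{jk}|-4)\Big\}\Bigg],
\end{equation}
and set $\widehat I(0)=0$.

With $\lambda=0$, this expression would estimate the marginal gauge $g_S(z_S)$. That quantity does not reveal the graph, because it includes the effect of other variables following $X_S$ into the tail. The maximization removes this effect. Apart from the bound on $\|\lambda\|_1$, it is the dual of the following problem: reweight the observations near $z_S$, at the least cost in entropy, so that every other variable has mean absolute value at most $4$. Such reweighting is known as entropy balancing \citep{Hainmueller12}, or regularized maximum entropy \citep{Dudik07}. The key fact proved here is that its \emph{cost} equals $g(z)$ up to $O\{\omega(L)\}$, whatever the graph.

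The estimator is completed in three steps.
\begin{enumerate}
\item \emph{Level.} Let $\hat t$ be the largest integer in $[1,L/6]$ such that $\widehat I(z)\le L/7$ for all $z\in\cZ_{\hat t}$. If there is none, set all estimates to zero.
\item \emph{Potentials.} For $1\le|C|\le r$, compute $\sum_{A\subseteq C}(-1)^{|C\sm A|}\widehat I(z^A)$ at the integer points of $[-\hat t,\hat t]^C$, and interpolate multilinearly. Let $\hat\psi_C$ be the 1-homogeneous function that agrees with the interpolant on $\|x\|=\hat t$. For $|C|>r$ put $\hat\psi_C=0$.
\item \emph{Graph and gauge.} Let $\widehat\GG_\tau$ join $i$ and $k$ when $\max_{C\ni i,k}\|\hat\psi_C\|_*>\tau$. Call $C$ \emph{selected} if, for each $i\in C$, it is among the $2^\Delta$ sets containing $i$ with the largest $\|\hat\psi_C\|_*$, ties being broken in a fixed order. Let $\hat g$ be the sum of the selected $\hat\psi_C$.
\end{enumerate}
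The construction uses $r$ and $\Delta$, but not $B$, $\omega$ or $K(g)$.

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
There are constants $c$ and $L_0$, depending only on $(\Delta,r,B,\omega)$, with the following property. For all $d$ and $n$ with $L\ge L_0$, and every distribution in $\cP_d$, the statements below hold with probability at least $1-\exp\{-(n\log d)^{1/2}\}$.
\begin{itemize}
\item[(i)] $\max_C\|\hat\psi_C-\psi_C\|_*\le c\eps$. Hence, if every edge has strength at least $\kappa$, then $\widehat\GG_\tau=\GG(g)$ for all $\tau\in[c\eps,\kappa-c\eps)$.
\item[(ii)] $|\hat g(x)-g(x)|\le c\eps\|x\|_1$ for all $x\in\RR^d$.
\item[(iii)] $|\hat g(x)/g(x)-1|\le cK(g)\eps$ for all $x\ne0$. If $cK(g)\eps<1$, the same relative bound holds simultaneously for all marginal gauges $g_J$ and all coefficients $1/\eta_J$, when these are estimated by substituting $\hat g$ for $g$.
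\end{itemize}
It suffices to evaluate \eqref{eq:Ihat} to within $1$, and the estimator then requires $O(nd^{r+1}L^{r+4})$ arithmetic operations.
\end{theorem}

The proof is in Appendix~\ref{app:learning}. Parts (i) and (ii) place no restriction on the extremal dependence, and they allow $K(g)=d$. The exponent of $d$ in the running time depends on the interaction order $r$ rather than on the degree. For trees and for Gaussian copulas it is $3$.

\subsection{Lower bounds}
None of the three rates can be improved.

\begin{theorem}\label{thm:lower}
Let $\Delta\ge2$, $r\ge2$ and $B\ge12$, and let $\omega$, $d$ and $n$ be arbitrary. Let $\widetilde\GG$ and $\tilde g$ be any estimators based on $X_1,\ldots,X_n$.
\begin{itemize}
\item[(i)] For some distribution in $\cP_d$, all of whose edges have strength at least $\eps/9$, we have $\PP\{\widetilde\GG\ne\GG(g)\}\ge2/5$.
\item[(ii)] For some distribution in $\cP_d$, we have $\PP\{\sup_{x\neq0}|\tilde g(x)-g(x)|/\|x\|_1\ge\eps/36\}\ge2/5$.
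\item[(iii)] For each integer $K\in[2,d]$, some distribution in $\cP_d$ with $K(g)\le K$ has
\[
\PP\Big\{\sup_{x\ne0}|\tilde g(x)/g(x)-1|\ge\min(1,K\eps)/54\Big\}\ge2/5 .
\]
This remains true if the graph is known.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:learning}. The zero estimator has relative error one, so the two theorems together show that the minimax relative error is of order
\[
\min\Bigg\{1,\ K\,\frac{\omega\{\log(n/\log d)\}}{\log(n/\log d)}\Bigg\}.
\]
For bounded $K$, consistent estimation is possible if and only if $\log d=o(n)$. If the class allows full asymptotic dependence, so that $K=d$, and if $\omega=1$, then consistency in relative error is possible if and only if $d=o(\log n)$. The graph can still be learned far beyond that range. For $\omega=1$, the sample size needed to recover edges of small strength $\kappa$ is $e^{\Theta(1/\kappa)}\log d$.

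\begin{remark}
Theorem~\ref{thm:lower}(i) compares the pairwise gauges $|x|+|y|$ and $|x|+|y|+\kappa\min(|x|,|y|)\one\{xy>0\}$. For both, the conditional extremes coefficients read off as in \citet{PW26} are $\alpha=\beta=0$. These coefficients therefore cannot identify the graph, which is why we estimate the potentials.
\end{remark}

\section{Results related to extrapolation}
\label{sec:extrap}

\subsection{Tail probabilities}
In fixed dimension, \eqref{eq:conv} yields approximations to tail probabilities on the logarithmic scale. Passing from $g$ to $g_J$, however, means integrating out $d-|J|$ variables, and each one contributes an error. These errors can swamp the leading term when $d$ exceeds the level of the event. The next condition is exactly what is needed to prevent this. It has the form of the probability estimates of \citet{Ruelle76} for unbounded spin systems.

\begin{assumption}\label{ass:mom}
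There is $\Gamma<\infty$ such that $\EE\exp(\|X_S\|_1/\Gamma)\le e^{|S|}$ for all $S\subseteq V$.
\end{assumption}

This implies $K(g)\le\Gamma$. Otherwise $g(x)<(1-\delta)\|x\|_1/\Gamma$ on an open cone, for some $\delta>0$, and the expectation for $S=V$ would be infinite. For a Borel set $A\subseteq\RR^J$, write $g_J(A)=\inf_Ag_J$ and $A^\circ=\{x:x+[0,1]^J\subseteq A\}$.

\begin{theorem}\label{thm:ldp}
Suppose that Assumptions~\ref{ass:model} and~\ref{ass:mom} hold, and let $\delta\in(0,1)$. There is $c_\delta$, depending only on $(\delta,\Delta,r,B,\omega,\Gamma)$, such that for all nonempty $J\subseteq V$ and all Borel $A\subseteq\RR^J$,
\begin{equation}\label{eq:ldp}
(1-\delta)\,g_J(A)-c_\delta|J|\ \le\ -\log\PP(X_J\in A)\ \le\ (1+\delta)\,g_J(A^\circ)+c_\delta|J| .
\end{equation}
Conversely, suppose that $K(g)\le K$ and that the first inequality holds for $\delta=1/2$ and all $J$ and $A$. Then Assumption~\ref{ass:mom} holds with $\Gamma$ depending only on $K$ and $c_{1/2}$.
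\end{theorem}

In Example~\ref{ex:gauss}, $|x_i|\le y_i^2+\text{const}$, so Assumption~\ref{ass:mom} holds with $\Gamma$ a constant multiple of the largest eigenvalue of $\Sigma$. On chains, lattices and other graphs of slow growth, it follows from the shape of the limit set alone.

\begin{proposition}\label{prop:growth}
Suppose that Assumption~\ref{ass:model} holds and $K(g)\le K$. Join $i$ and $k$ when $i\sim k$ or $w_{ik}>0$. Suppose that balls of radius $l$ in this graph have at most $\vol(l)$ vertices, where $\vol$ is nondecreasing and $\log\vol(l)=o(l)$. Then Assumption~\ref{ass:mom} holds with $\Gamma$ depending only on $(\Delta,r,B,\omega,K,\vol)$.
\end{proposition}

Both results are proved in Appendix~\ref{app:extrap}. By Theorem~\ref{thm:upper}(iii), $g$ may be replaced by $\hat g$ in \eqref{eq:ldp}, for all $J$ and $A$ at once, at the price of increasing $\delta$ by $O(\Gamma\eps)$. For joint exceedances this takes a simple form. Let $\hat\eta_J$ be the coefficient computed from $\hat g$.

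\begin{corollary}\label{cor:orthant}
Let $d=d_n$ satisfy $\log d=o(n)$, and let Assumptions~\ref{ass:model} and~\ref{ass:mom} hold with fixed parameters. For any sequence $u_n\to\infty$, however fast it grows,
\[
\max_{\emptyset\ne J\subseteq V}\Bigg|\frac{-\log\PP(X_i>u_n\text{ for all }i\in J)}{u_n/\hat\eta_J}-1\Bigg|\to0\qquad\text{in probability.}
\]
\end{corollary}

\begin{proof}
For $A=(u,\infty)^J$ we have $A^\circ=A$ and $g_J(A)=u/\eta_J\ge u|J|/\Gamma$. By \eqref{eq:ldp}, the ratio with $\eta_J$ in place of $\hat\eta_J$ is within $\delta+c_\delta\Gamma/u_n$ of one. Now apply Theorem~\ref{thm:upper}(iii), and let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Sample clouds}
The limit set owes its name to the convergence of $N_n=\{X_1/\log n,\ldots,X_n/\log n\}$ onto $G$. We can say exactly how far this convergence extends.

\begin{theorem}\label{thm:cloud}
Let $d=d_n$, and let Assumptions~\ref{ass:model} and~\ref{ass:mom} hold with fixed parameters. The Hausdorff distance between $N_n$ and $G$, in the maximum norm, tends to zero in probability if and only if $\log d=o(\log n)$.
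\end{theorem}

The proof is in Appendix~\ref{app:extrap}. By contrast, Theorem~\ref{thm:upper}(iii) shows that $\{\hat g\le1\}$ is within Hausdorff distance $O(\Gamma\eps)$ of $G$. The limit set can thus be estimated, and used for extrapolation, in dimensions exponentially larger than those in which it can be seen in the data.

\section{Discussion and future directions}
\label{sec:discussion}
A sparse geometric graph does make high dimensional extrapolation possible, without a choice between asymptotic dependence and independence. The graph can be recovered from $O(\log d)$ observations when its edges have a fixed minimal strength. What limits extrapolation is the radius $K$, rather than the total number of variables.

The results have limitations. The rates are logarithmic in $n$, and Theorem~\ref{thm:lower} shows that only stronger assumptions on the remainder could change this. Probabilities are estimated on the logarithmic scale. The numerical constants in \eqref{eq:Ihat} were chosen to simplify the proofs, $L_0$ is large, and we make no claim about performance at moderate sample sizes. Finally, minimizing $\hat g$ over a given set is a separate and generally nonconvex problem, which our bound on the running time does not cover. Graphs with hubs and serially dependent observations would be useful cases to treat next.

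\appendix
\begin{center}\Large\textbf{Supplementary Material}\end{center}

\section{Local inequalities for the density}
\label{app:local}

Constants $c$ may change from line to line. They depend only on $(\Delta,r,B,\omega)$ unless stated otherwise. By concavity, $\omega(t)/t$ is nonincreasing and $\omega(t+s)\le\omega(t)+s\le(1+s)\omega(t)$. The function $\Omega$ is jointly concave, 1-homogeneous and nondecreasing in each argument. For every $\delta>0$ there is $c_\delta$ such that
\begin{equation}\label{eq:Omega}
s\le\Omega(s,t)\le\min\{s+t,\ (1+s)\omega(t),\ \delta t+c_\delta s\},\qquad\Omega(1,t)=\omega(t).
\end{equation}
Put $a_{ik}=w_{ik}+\one\{i\sim k\}$. This matrix is symmetric, with row sums at most $\bar a=\Delta+B$. For $S\subseteq V$ define
\[
\ell_S(x)=\sum_{i\in S,\,k\notin S}a_{ik}|x_k|,\qquad
b_S(x)=\sum_{i\in S,\,k\notin S}a_{ik}\Omega(|x_k|,|x_i|),\qquad
e_S(x)=\sum_{i\in S}\omega(|x_i|)+b_S(x).
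\]
The function $e_S$ is concave in $(|x_i|)_{i\in V}$, and $e_S\ge|S|+\ell_S$. Note also that each vertex lies in at most $2^\Delta$ sets $C$ with $\psi_C\not\equiv0$.

\begin{lemma}\label{lem:local}
Under Assumption~\ref{ass:model}, the following hold for every $S\subseteq V$.
\begin{itemize}
\item[(a)] $|g(x)-g(x^S)-g(x^{V\sm S})|\le c\sum_{i\in S,\,k\notin S,\,i\sim k}\Omega(|x_k|,|x_i|)\le c\,b_S(x)$.
\item[(b)] $|H(x)-H(x^{V\sm S})-g(x^S)|\le c\,e_S(x)$.
\item[(c)] If $\|y_S-x_S\|\le s$, then $|g(y^S)-g(x^S)|\le c(1+s)^2\sum_{i\in S}\omega(|x_i|)$.
\item[(d)] If $|S|\le N$, $z=z^S$, $\|z\|\le t$ and $\|x_S\|\le s$, then, with $c$ depending also on $N$ and $s$,
\[
|H(x+z)-H(x)-g(z)|\le c\,\omega(t)\{1+\ell_S(x)\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The difference is the sum of $\psi_C(x_C)$ over the sets $C$ that meet both $S$ and $V\sm S$. For such a set with $\psi_C\not\equiv0$, choose $i\in C\cap S$ and $k\in C\sm S$ to maximize $|x_i|$ and $|x_k|$. Then $i\sim k$. Since $\psi_C$ vanishes at $(x^S)_C$, Assumption~\ref{ass:model}(ii) gives
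\[
|\psi_C(x_C)|\le B\Omega(|x_k|,|x_i|\vee|x_k|)\le2B\Omega(|x_k|,|x_i|).
\]
Each pair $(i,k)$ is chosen for at most $2^\Delta$ sets.

(b) Set the coordinates in $S$ to zero one at a time. As $\omega$ is nondecreasing,
\[
|R(x)-R(x^{V\sm S})|\le\sum_{i\in S}\sum_{k\in V}w_{ik}\omega(|x_k|).
\]
By symmetry of $w$, the terms with $k\in S$ total at most $B\sum_{k\in S}\omega(|x_k|)$. For $k\notin S$, use $\omega(|x_k|)\le1+|x_k|\le\omega(|x_i|)+\Omega(|x_k|,|x_i|)$. Combining this with (a) gives the claim.

(c) Each nonzero $\psi_C$ with $C\subseteq S$ changes by at most $B\Omega(s,\|x_C\|+s)\le B(1+s)^2\omega(\|x_C\|)$.

(d) Apply (b) to $x+z$ and to $x$, which agree outside $S$. By (c), $|g((x+z)^S)-g(z)|\le c\,\omega(t)$ and $|g(x^S)|\le c$. By \eqref{eq:Omega}, both $e_S(x+z)$ and $e_S(x)$ are at most $c\,\omega(t)\{1+\ell_S(x)\}$.
\end{proof}

The margins give $\EE|X_k|=1$ and $\PP(|X_k|>s)=e^{-s}$. So for $|S|\le N$, a union bound and Markov's inequality yield
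\begin{equation}\label{eq:typical}
\PP(X\in\cF_{S,N})\ge1/2,\qquad\text{where }\cF_{S,N}=\{x:\|x_S\|\le\log(4N),\ \ell_S(x)\le4N\bar a\}.
\end{equation}

\section{Proofs associated with learning}
\label{app:learning}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We take $L_0$ large enough for each of the inequalities below. This is possible because $\omega(L)=o(L)$. Write $\PP_n$ for the average over $X_1,\ldots,X_n$, and put $\gamma=e^{-L/4}$. Then $n\gamma^2=(n\log d)^{1/2}=e^{L/2}\log d$.

\smallskip\noindent\emph{Step 1: the good event.}
Let $c_1$ be the constant of Lemma~\ref{lem:local}(d) for $N=r$ and $s=\rho+2$. For $z\in\cZ_{L/6}$ with support $S$, and $k\notin S$, put $\lambda_k^*=c_1\omega(L)\sum_{i\in S}a_{ik}$. Then $\|\lambda^*\|_1\le c_1r\bar a\,\omega(L)\le L$. Define
\[
h_z(y)=\one\{\|y_S-z_S\|\le\rho+2\}\exp\Big\{-\sum_{k\notin S}\lambda^*_k(|y_k|\wedge T)\Big\},\qquad
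v_z(y)=\one\{y-z\in\cF_{S,r}\}\frac{f(y-z)}{f(y)} .
\]
By Lemma~\ref{lem:local}(d),
\[
v_z\le\Lambda_z:=\exp\{g(z)+c_1(1+4r\bar a)\omega(L)\}.
\]
The functions $h_z$, $v_z/\Lambda_z$ and $v_z(y)(|y_k|\wedge T)/(\Lambda_zT)$ are nonrandom and take values in $[0,1]$. As $z$ and $k$ vary, there are at most $c(dL)^{r+1}$ of them.

By Hoeffding's inequality, the empirical mean of any one of them is within $\gamma$ of its expectation, except with probability $2\exp(-2n\gamma^2)$. The same bound holds for the uniform deviation of each marginal empirical distribution function \citep{Massart90}. So all these deviations are at most $\gamma$, except with probability
\[
c(dL)^{r+1}\exp(-2n\gamma^2)\le\exp(-n\gamma^2).
\]
We work on this event from now on.

We have $|\operatorname{rk}_{ji}/(n+1)-F(X_{ji})|\le\gamma+1/n\le2\gamma$. The function $F^{-1}$, clipped to $[-T,T]$, has Lipschitz constant $2e^T$. Hence $Z_{ji}$ is within $4e^{-L/20}\le1$ of the clipped value of $X_{ji}$. Since $L/6+\rho+2<T$, it follows that
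\begin{equation}\label{eq:ranks}
\big||Z_{jk}|-(|X_{jk}|\wedge T)\big|\le1,\qquad
|X_{ji}-z_i|\le\rho\ \Rightarrow\ |Z_{ji}-z_i|\le\rho+1\ \Rightarrow\ |X_{ji}-z_i|\le\rho+2 .
\end{equation}

\smallskip\noindent\emph{Step 2: lower bound for $\widehat I$.}
We claim that
\begin{equation}\label{eq:Ilow}
\widehat I(z)\ge\min\{g(z),L/5\}-c\,\omega(L),\qquad z\in\cZ_{L/6}.
\end{equation}
Taking $\lambda=\lambda^*$ in \eqref{eq:Ihat} and using \eqref{eq:ranks} gives $\widehat I(z)\ge-5\|\lambda^*\|_1-\log\PP_nh_z$. Let $E_0$ be the set of $y$ with $\sum_{i\in S,k\notin S}a_{ik}(|y_k|-T)_+\le1$. Since $\EE(|X_k|-T)_+=e^{-T}$, we have $\PP(X\notin E_0)\le r\bar ae^{-T}$.

For $y\in E_0$ with $\|y_S-z_S\|\le\rho+2$, the definition of $h_z$ and Lemma~\ref{lem:local}(d) give
\[
h_z(y)\le e^{c_1\omega(L)\{1-\ell_S(y)\}},\qquad f(y)\le f(y-z)\,e^{-g(z)+c_1\omega(L)\{1+\ell_S(y)\}} .
\]
The terms in $\ell_S$ cancel in the product. Integrating over $y$,
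\[
\PP_nh_z\le\EE h_z(X)+\gamma\le e^{-g(z)+2c_1\omega(L)}+r\bar ae^{-L/5}+e^{-L/4},
\]
and \eqref{eq:Ilow} follows.

\smallskip\noindent\emph{Step 3: upper bound for $\widehat I$.}
We claim that
\begin{equation}\label{eq:Iup}
\widehat I(z)\le g(z)+c\,\omega(L),\qquad z\in\cZ_{L/6},\ g(z)\le L/6 .
\end{equation}
For such $z$ we have $\Lambda_zT\gamma\le1/10$, and also $T\geq1$. The change of variable $x=y-z$ leaves the coordinates outside $S$ unchanged. With \eqref{eq:typical}, it shows that $\EE v_z(X)\ge1/2$, and that $\EE\{v_z(X)|X_k|\}\le1$ for $k\notin S$. Therefore
\[
\PP_nv_z\ge2/5,\qquad\PP_n\{v_z(y)(|y_k|\wedge T)\}\le11/10 .
\]
Consider the probability weights $q_j=v_z(X_j)/(n\PP_nv_z)$. They satisfy $nq_j\le5\Lambda_z/2$. By \eqref{eq:ranks}, they vanish unless the indicator in \eqref{eq:Ihat} equals one, and $\sum_jq_j|Z_{jk}|\le11/4+1<4$ for $k\notin S$. For every $\lambda\ge0$, Jensen's inequality now shows that the bracket in \eqref{eq:Ihat} is at least
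\[
\frac2{5\Lambda_z}\sum_jq_j\exp\Big\{-\sum_{k\notin S}\lambda_k(|Z_{jk}|-4)\Big\}\ge\frac2{5\Lambda_z}.
\]
This proves \eqref{eq:Iup}. Since $\omega\ge1$, an error of $1$ in computing $\widehat I$ affects only the constants in \eqref{eq:Ilow} and \eqref{eq:Iup}.

\smallskip\noindent\emph{Step 4: the potentials.}
Assumption~\ref{ass:model}(ii) gives $|\psi_C(x)|\le2B\|x\|$. So $g(z)\le c_2\|z\|$ on $\cZ_{L/6}$, for some $c_2\ge1$. By \eqref{eq:Iup}, the level $\lfloor L/(8c_2)\rfloor$ meets the criterion that defines $\hat t$. Hence $\hat t\ge L/(16c_2)$.

For $z\in\cZ_{\hat t}$, inequality \eqref{eq:Ilow} gives $\min\{g(z),L/5\}\le L/7+c\,\omega(L)\le L/6$. Both bounds therefore apply, and
\[
|\widehat I(z)-g(z)|\le c\,\omega(L),\qquad z\in\cZ_{\hat t}.
\]
The alternating sums are then within $2^rc\,\omega(L)$ of $\psi_C$ at integer points. The interpolant at $x$ is a convex combination of its values at integer points within distance one of $x$. At those points, $\psi_C$ differs from $\psi_C(x)$ by at most $B\Omega(1,\hat t)\le B\omega(L)$. Dividing by $\hat t$ gives
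\[
\xi:=\max_C\|\hat\psi_C-\psi_C\|_*\le c\eps ,
\]
which proves (i).

\smallskip\noindent\emph{Step 5: the gauge.}
Suppose $\|\psi_C\|_*>2\xi$. Then $\|\hat\psi_C\|_*>\xi\ge\|\hat\psi_{C'}\|_*$ for every $C'$ with $\psi_{C'}\equiv0$, so $C$ is selected. Thus each selected set contributes at most $\xi\|x_C\|$ to $|\hat g(x)-g(x)|$, and each unselected nonzero potential contributes at most $2\xi\|x_C\|$. A vertex lies in at most $2^\Delta$ sets of each kind. The total is at most $3\cdot2^\Delta\xi\|x\|_1$, which proves (ii). Part (iii) follows from $\|x\|_1\le K(g)g(x)$, since two-sided multiplicative bounds are preserved under taking infima.

\smallskip\noindent\emph{Step 6: computation.}
If the sum in \eqref{eq:Ihat} is empty, then $\widehat I(z)=\infty$. Otherwise the objective is concave, and its Hessian is minus the covariance matrix of a vector with entries in $[0,T]$. Along any segment in the feasible simplex, parametrized by $[0,1]$, its second derivative is therefore at most $M=(2LT)^2$ in modulus. After $l$ steps, the Frank--Wolfe algorithm is within $2M/(l+2)$ of the maximum \citep[Theorem~1]{Jaggi13}. So $O(L^4)$ steps suffice, each costing $O(nd)$. There are $O\{(dL)^r\}$ points $z$, and this part dominates the total cost.
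\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We compare one distribution with a mixture of alternatives \citep[Chapter~2]{Tsybakov09}. Put $t_0=3L+6$ and $\kappa=\omega(t_0)/t_0$, so that $\eps/9\le\kappa\le2$. Let $p$ be an integer with $2\le p\le\min(d,L+2)$. Take $\nu=\lfloor d/p\rfloor$ disjoint blocks $J_1,\ldots,J_\nu$, each of $p$ consecutive vertices.

\smallskip\noindent\emph{Construction.}
On $[0,\infty)^2$, let $q$ be one of the densities
\[
q^{\rm ind}(s,t)=e^{-s-t},\qquad q^{\rm dep}(s,t)=2e^{s+t}(e^s+e^t-1)^{-3}.
\]
Both have standard exponential margins, since the second has survival function $(e^s+e^t-1)^{-1}$. Moreover, $-\log q^{\rm dep}(s,t)$ is within $2\log2$ of $2\max(s,t)-\min(s,t)$.

Under $P_0$, the blocks and the leftover Laplace coordinates are independent. Each block is a Markov chain whose consecutive pairs have density $q(|x|,|y|)/4$. Under $P_l$, for $1\le l\le\nu$, the pair densities in block $J_l$ are multiplied by
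\[
\phi(x,y)=1-\sgn(xy)\,\zeta(|x|\wedge|y|),\qquad\zeta(s)=1-\exp\{-\kappa(s-t_0)_+\}.
\]
Averaging $\phi$ over the sign of either argument gives one. So $P_l$ has Laplace margins, and $dP_l/dP_0$ is the product of $\phi$ over the $p-1$ edges of $J_l$.

Write $s=|x|\wedge|y|$. The function $-\log\phi-\kappa s\one\{xy>0\}$ equals $-\kappa(s\wedge t_0)$ when $xy>0$, and lies in $[-\log2,0]$ otherwise. Since $\omega(t)/t$ is nonincreasing, its modulus is at most $\omega(s)$. The gauges are therefore related by
\[
g_l(x)=g_0(x)+\kappa\sum_{i,\,i+1\in J_l}(|x_i|\wedge|x_{i+1}|)\one\{x_ix_{i+1}>0\}.
\]
All potentials have order at most two and Lipschitz constant at most $5$. Up to a constant, $R$ is a sum of edge terms, each bounded by $3\omega(|x_i|\wedge|x_{i+1}|)$. Hence $P_0,\ldots,P_\nu\in\cP_d$, with $w$ equal to $12$ times the identity. The gauge of each block dominates its maximum norm, so $K(g_l)\le p$ for $0\le l\le\nu$.

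\smallskip\noindent\emph{Indistinguishability.}
Under $P_0$, the products of signs along the edges of a block are independent and uniform, and they are independent of the moduli. Given the moduli, $dP_l/dP_0$ therefore has second moment $\prod(1+\zeta^2)\le2^{p-1}$. This equals one unless some modulus in $J_l$ exceeds $t_0$. So
\[
\chi:=\chi^2(P_l,P_0)\le2^{p-1}pe^{-t_0}.
\]
We have $n\le e^L\log d$, $\log d\le\log\{p(1+\nu)\}\le p\log(1+\nu)$ and $p^22^{p-1}\le e^{2p}\le e^{2L+4}$. Together these give $n\chi\le e^{-2}\log(1+\nu)$. The likelihood ratios of different blocks are independent under $P_0$, so
\[
\chi^2\Big(\frac1\nu\sum_{l=1}^\nu P_l^n,\ P_0^n\Big)=\frac{(1+\chi)^n-1}{\nu}\le\frac{(1+\nu)^{e^{-2}}-1}{\nu}\le e^{-2}.
\]
The total variation distance is thus at most $1/(2e)<1/5$. Suppose that no estimate can be accurate for both $P_0$ and $P_l$, for any $l\ge1$. Then the failure probability under $P_0$ and the average failure probability under the $P_l$ sum to at least $4/5$. One of these distributions therefore has failure probability at least $2/5$.

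\smallskip\noindent\emph{Conclusion.}
For (i) and (ii), take $p=2$ and $q=q^{\rm ind}$. The graph of $P_0$ is empty, while $P_l$ has one edge, of strength $\kappa$. At the indicator vector of $J_l$, whose $\ell_1$-norm is $2$, the two gauges differ by $\kappa$. No estimate has error below $\kappa/4$ for both.

For (iii), take $p=\min(K,\lfloor L\rfloor+2)$ and $q=q^{\rm dep}$. All the distributions now have the same graph. At the indicator vector of $J_l$, the gauge $g_0$ equals $(p-1)-(p-2)=1$, while $g_l$ equals $1+\theta$, where
\[
\theta=(p-1)\kappa\ge\min(K/2,L)\,\eps/9\ge\min(1,K\eps)/18 .
\]
No number approximates both $1$ and $1+\theta$ with relative error below $\theta/(2+\theta)$, and this quantity is at least $\min(1,\theta)/3$.
\end{proof}

\section{Proofs associated with extrapolation}
\label{app:extrap}

In this appendix $K(g)\le K$, and constants may also depend on $K$. Under Assumption~\ref{ass:mom} we take $K=\Gamma$. The method is to isolate a set $S$ of large coordinates that interacts only weakly with its complement, in the spirit of \citet{Ruelle76}. Put
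\[
\bar e_S(x)=e_S(x)+\sum_{i\in S}\log(1+|x_i|),\qquad m(S)=\sum_{i\in S}m_i\quad\text{for }m\in[0,\infty)^d .
\]

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:cond}
Under Assumption~\ref{ass:model}, the following hold for every $S\subseteq V$.
\begin{itemize}
\item[(a)] The conditional density satisfies $|\log f(x_S\mid x_{-S})+g(x^S)|\le c\,e_S(x)$.
\item[(b)] If $E$ is an event of positive probability and $m_k=\EE(|X_k|\mid E)$, then
\[
-\log\PP(E)\ge\EE\{g(X^S)\mid E\}-c\,\bar e_S(m).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $f(x_S\mid x_{-S})=\exp\{H(x^{V\sm S})-H(x)\}/Z$, where $Z$ is the integral of the numerator over $x_S$. Put $\beta=|S|+\ell_S(x)$, which is at most $e_S(x)$. By Lemma~\ref{lem:local}(b), it is enough to show that $|\log Z|\le c\beta$.

Let $y_{-S}=x_{-S}$. For $y_S\in[0,1]^S$, Lemma~\ref{lem:local}(c) and \eqref{eq:Omega} give $g(y^S)+c\,e_S(y)\le c'\beta$. Hence $Z\ge e^{-c'\beta}$. For general $y_S$, we have $g(y^S)\ge\|y_S\|_1/K$, and \eqref{eq:Omega} gives $c\,e_S(y)\le\|y_S\|_1/(2K)+c'\beta$. Hence $Z\le e^{c'\beta}(4K)^{|S|}$.

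(b) Let $\pi$ be the product of Laplace densities with scales $1+m_i$, $i\in S$. The ratio $\pi(X_S)/f(X_S\mid X_{-S})$ has expectation one. By Jensen's inequality,
\[
1\ge\PP(E)\exp\EE\{\log\pi(X_S)-\log f(X_S\mid X_{-S})\mid E\}.
\]
Here $\EE\{\log\pi(X_S)\mid E\}\ge-\sum_{i\in S}\{1+\log(2+2m_i)\}$. Now apply (a), noting that $\EE\{e_S(X)\mid E\}\le e_S(m)$ by concavity.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\delta>0$. For $m\in[0,\infty)^d$, write $S_M=\{i:m_i>M\}$.
\begin{itemize}
\item[(a)] There is $\Theta\ge1$, depending only on $(\delta,\bar a,\omega)$, with the following property. For all $m$ and $M_0>0$, some $M\in[M_0,\Theta M_0]$ satisfies $b_{S_M}(m)\le\delta\,m(S_{M_0})$.
\item[(b)] For each $M_*\geq0$ there is $c'$, depending only on $(\delta,\bar a,\omega,M_*)$, with the following property. For all $m$ and $J$, some $S\supseteq J$ satisfies $\bar e_S(m)\le\delta\,m(S_{M_*})+c'|J|$.
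\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $\theta>1$ with $\omega(\theta)/\theta\le\delta/(2\bar a)$, and an integer $N\ge4\bar a/\delta$. Consider the $N$ thresholds $M_0\theta^l$, $0\le l<N$. A pair $(i,k)$ contributes to $b_{S_M}$ only when $m_k\le M<m_i$.

If $m_i\ge\theta m_k$, then $\Omega(m_k,m_i)\le m_i\omega(\theta)/\theta$. Otherwise the pair contributes for at most one threshold, and then $\Omega(m_k,m_i)\le2m_i$. The average of $b_{S_M}(m)$ over the thresholds is therefore at most
\[
\bar a\{\omega(\theta)/\theta+2/N\}\,m(S_{M_0})\le\delta\,m(S_{M_0}).
\]
Take $\Theta=\theta^N$.

(b) Choose $M_0>M_*$ so that $\omega(t)+\log(1+t)\le\delta t/2$ for $t\ge M_0$. Take $M$ from (a), applied with $\delta/2$, and let $S=J\cup S_M$. The terms of $\bar e_S(m)$ with $i\in S_M$ total at most $\delta\,m(S_{M_0})$. Those with $i\in J\sm S_M$ involve only coordinates bounded by $\Theta M_0$, so they total at most $c'|J|$.
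\end{proof}

We also record an elementary implication. Suppose that, for some $M,\theta>0$,
\begin{equation}\label{eq:tail}
\PP(\|X_U\|_1>s)\le\exp\{-(s-M|U|)/\theta\}\qquad\text{for all nonempty }U\subseteq V\text{ and }s>0 .
\end{equation}
Then $\|X_U\|_1$ is stochastically dominated by $M|U|$ plus an exponential variable of mean $\theta$. With $\Gamma=\max(2M,4\theta)$ we get $\EE\exp(\|X_U\|_1/\Gamma)\le\frac43e^{|U|/2}\le e^{|U|}$. So \eqref{eq:tail} implies Assumption~\ref{ass:mom}.

\subsection{Tail probabilities}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Let $\delta'>0$. The constants $c$ below do not depend on $\delta'$, while $c'$ may.

For the first inequality, let $E=\{X_J\in A\}$. We may assume that $I=-\log\PP(E)$ is finite. Put $m_k=\EE(|X_k|\mid E)$ and $U=\{k:m_k>2\Gamma\}$. Assumption~\ref{ass:mom} and Jensen's inequality give
\[
e^{|U|}\ge\PP(E)\exp\{m(U)/\Gamma\}.
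\]
Thus $m(U)\le\Gamma I+\Gamma|U|\le\Gamma I+m(U)/2$, and so $m(U)\le2\Gamma I$. By Lemma~\ref{lem:cut}(b), some $S\supseteq J$ has $\bar e_S(m)\le2\Gamma\delta'I+c'|J|$. On $E$ we have $g(X^S)\ge g_J(X_J)\ge g_J(A)$. Lemma~\ref{lem:cond}(b) therefore yields
\[
(1+2c\Gamma\delta')\,I\ge g_J(A)-cc'|J| ,
\]
and we take $\delta'$ small.

For the second inequality, let $x\in A^\circ$, and choose $z$ with $z_J=x$ and $g(z)=g_J(x)$. By Lemma~\ref{lem:cut}(b) applied to $(|z_i|)_{i\in V}$, some $S\supseteq J$ has
\[
e_S(z)\le\delta'\|z\|_1+c'|J|\le\delta'\Gamma g(z)+c'|J| .
\]
The density of $X_S$ is $f_S(y_S)=\EE f(y_S\mid X_{-S})$. Also $\EE\,\Omega(|X_k|,t)\le\Omega(1,t)=\omega(t)$. Lemma~\ref{lem:cond}(a) and Jensen's inequality thus give
\[
-\log f_S(y_S)\le g(y^S)+c\sum_{i\in S}\omega(|y_i|).
\]
For $y_S\in z_S+[0,1]^S$, parts (c) and (a) of Lemma~\ref{lem:local}, together with $g(z^{V\sm S})\ge0$, bound the right side by $g(z)+c\,e_S(z)$. This box has volume one, and $y_J\in A$ throughout it. Hence
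\[
-\log\PP(X_J\in A)\le(1+c\Gamma\delta')g_J(x)+cc'|J|.
\]
Take $\delta'$ small, and then the infimum over $x\in A^\circ$.

For the converse, $A=\{x\in\RR^J:\|x\|_1>s\}$ has $g_J(A)\ge s/K$. The first inequality then gives \eqref{eq:tail} with $\theta=2K$ and $M=2Kc_{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Let $E$ be an event with $I=-\log\PP(E)<\infty$, and put $m_k=\EE(|X_k|\mid E)$. Write $\partial S$ for the outer boundary of $S$ in the graph of the proposition. Lemma~\ref{lem:cond}(b), the bound $g(x^S)\ge\|x_S\|_1/K$ and \eqref{eq:Omega} give a constant $c_3$ such that
\begin{equation}\label{eq:iso}
I\ge m(S)/(2K)-c_3|S|-c_3\,m(\partial S)\qquad\text{for all }S .
\end{equation}
Choose $l_0$ with $\{1+1/(4Kc_3)\}^{l_0}>1+\vol(l_0)$, and put $M=8Kc_3\vol(l_0)$. Let $A_0=\{i:m_i>M\}$, and let $A_l$ be its neighbourhood of radius $l$. We claim that $m(A_0)\le8KI$, and we may assume that $A_0$ is nonempty.

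For $l\le l_0$ we have $|A_l|\le\vol(l_0)m(A_0)/M$. Hence
\[
m(A_{l_0})\le m(A_0)+M|A_{l_0}|\le\{1+\vol(l_0)\}\,m(A_0).
\]
Since $m(A_{l+1})=m(A_l)+m(\partial A_l)$, the choice of $l_0$ forces $m(\partial A_l)\le m(A_l)/(4Kc_3)$ for some $l<l_0$. Taking $S=A_l$ in \eqref{eq:iso} gives $I\ge m(A_0)/(4K)-m(A_0)/(8K)$, which is the claim.

Now take $E=\{\|X_U\|_1>s\}$. Then $s\le m(U)\le M|U|+8KI$. This is \eqref{eq:tail} with $\theta=8K$.
\end{proof}

\subsection{Sample clouds}

\begin{proof}[Proof of Theorem~\ref{thm:cloud}]
Write $u=\log n$. Assumption~\ref{ass:mom} and a union bound show that, for any $U\subseteq V$, integer $N\geq1$ and $s>0$,
\begin{equation}\label{eq:many}
\PP(|X_i|>s\text{ for at least $N$ indices }i\in U)\le|U|^N\exp(N-Ns/\Gamma).
\end{equation}

\noindent\emph{Sufficiency.}
Suppose that $d=n^{o(1)}$, and fix $\delta\in(0,1/2)$. Let $c$ be the constant of Lemma~\ref{lem:local}(a), and take $\Theta$ from Lemma~\ref{lem:cut}(a) with tolerance $\delta/(2c\Gamma)$. Put $M_0=\delta/\Theta$ and $N=\lceil2\Gamma/M_0\rceil$. For $J\subseteq V$, let $J'$ consist of $J$ and its neighbours in $\GG(g)$. We use the following fact.
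\begin{itemize}
\item[$(\ast)$] If $g(z)\le2$ and $|z_k|\le M_0$ on $J'\sm J$, then some $S\subseteq J$ has $g(z^S)\le g(z)+\delta$ and $|z_i|\le\delta$ on $J\sm S$.
\end{itemize}
To prove it, apply Lemma~\ref{lem:cut}(a) to the moduli of $z^{J'}$, whose sum is at most $2\Gamma$. The resulting set $S=S_M$ lies in $J$, and all its neighbours lie in $J'$. The first inequality of Lemma~\ref{lem:local}(a) then gives $g(z^S)\le g(z)+\delta$.

We first show that the cloud lies close to $G$. By \eqref{eq:many}, $X$ has fewer than $N$ coordinates exceeding $M_0u$ in modulus, except with probability $n^{-2+o(1)}$. By Theorem~\ref{thm:ldp} with $\delta/3$, we have $g_U(X_U)\le(1+\delta)u$ for all $|U|\le(1+\Delta)N$, except with probability $n^{-(1-\delta/3)(1+\delta)+o(1)}$. Both exceptional probabilities are $o(1/n)$. So with probability tending to one, all $n$ observations have both properties.

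Let $x$ be such an observation divided by $u$, and let $J=\{i:|x_i|>M_0\}$. There is $z$ with $z_{J'}=x_{J'}$ and $g(z)\le1+\delta$. By $(\ast)$, some $S\subseteq J$ has $g(x^S)=g(z^S)\le1+2\delta$ and $\|x-x^S\|\le\delta$. The point $x^S/(1+2\delta)$ lies in $G$ and is within $3\delta$ of $x$.

We next show that the cloud fills $G$. Let $z\in G$, and apply $(\ast)$ with $J=\{i:|z_i|>M_0\}$, which has at most $N$ elements. Round $u(1-2\delta)z^S$ towards zero to obtain an integer vector $y$. Then $\|y\|\le u$ and $\|z-y/u\|\le3\delta+1/u$. By Lemma~\ref{lem:local}(c), $g(y)\le(1-\delta)u+o(u)$, uniformly in $z$.

By \eqref{eq:typical}, the set $\cF=\cF_{S,N}\cap\{\|x\|\le\delta u\}$ has probability at least $1/2-de^{-\delta u}$, which exceeds $1/4$ for large $n$. Lemma~\ref{lem:local}(d) then gives
\[
\PP(\|X-y\|\le\delta u)\ge\int_{\cF}f(x+y)\,dx\ge\tfrac14e^{-g(y)-o(u)}\ge n^{-1+\delta/2}.
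\]
As $z$ ranges over $G$, only $n^{o(1)}$ vectors $y$ arise. Each has an observation within distance $\delta u$, except with probability $\exp(-n^{\delta/2})$. So with probability tending to one, every point of $G$ is within $4\delta+1/u$ of $N_n$.

\smallskip\noindent\emph{Necessity.}
If $\log d\neq o(\log n)$, there is $\gamma\in(0,1/(2\Gamma)]$ with $d\ge n^\gamma$ along a subsequence. Choose $U\subseteq V$ with $|U|=\lceil n^\gamma\rceil$, and let $W$ count the $i\in U$ with $|X_i|>(1+\gamma/2)u$. Then $\EE W\ge n^{-1+\gamma/2}$. With $N=\lceil4\Gamma\rceil$, inequality \eqref{eq:many} gives $\PP(W\ge N)=O(n^{-2})$. Since
\[
\EE W\le N\,\PP(W\ge1)+|U|\,\PP(W\ge N)
\]
and $|U|\le2n^{1/2}$, we obtain $n\PP(W\ge1)\to\infty$. Along the subsequence, with probability tending to one, $N_n$ therefore contains a point of norm greater than $1+\gamma/2$. But $G\subseteq[-1,1]^d$, so the Hausdorff distance does not tend to zero.
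\end{proof}

\end{document}
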